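\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Real Julia sets, orthogonal polynomials, and absence of point spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Jacobi matrix of the equilibrium measure on the Julia set of an arbitrary polynomial whose Julia set is real. We prove that none of its right limits has an eigenvalue and, more precisely, that the spectral measures of all right limits satisfy a common H\"older condition. The absence of eigenvalues was obtained earlier by Eichinger, Luki\'c, and Yuditskii for the polynomials $z^2-\lambda$ with $\lambda>3$. We make no assumption on the degree and allow critical points in the Julia set. We also prove the uniform Nevai condition with a power rate, extend the results to expanding sequences of polynomials of bounded degree, and show that for non-expanding sequences eigenvalues do occur.
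\end{abstract}

\section{Introduction}

Let $T$ be a polynomial of degree at least two whose Julia set $E$ lies on the real line, and let $\mu$ be the equilibrium measure of $E$. The orthonormal polynomials $p_n$ of $\mu$ satisfy a recurrence
$$xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},$$
whose coefficients form a Jacobi matrix $J=J(\mu)$ acting on $\ell^2(\Z_{\geq0})$. A two-sided Jacobi matrix $J'$ is called a \emph{right limit} of $J$ if its coefficients have the form
$$a'_k=\lim_{i\to\infty}a_{n_i+k},\qquad b'_k=\lim_{i\to\infty}b_{n_i+k},\qquad k\in\Z,$$
for some sequence $n_i\to\infty$. Some of the $a_k'$ may vanish. If the coefficients of $J$ are almost periodic, then the set of right limits is the hull of the two-sided extension of $J$.

The matrices $J(\mu)$ were among the first examples of almost periodic operators with singular continuous spectrum (\cite{bbm}, \cite{bgh}). They are limit periodic for $T=z^2-\lambda$ with $\lambda>3$, and also for all sufficiently hyperbolic $T$ (\cite{pvy}). The spectral type of $J$ itself is evident, since its spectral measure is $\mu$. This says little about the right limits, because the point spectrum of an almost periodic operator may change from one element of the hull to another. For other basic models with spectrum of zero length, eigenvalues have been excluded on the entire hull by Damanik, Killip, and Lenz \cite{dkl} (Sturmian potentials) and by Jitomirskaya \cite{ji} (the critical almost Mathieu operator).

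For Julia sets, the problem has been studied in the quadratic case. Sodin and Yuditskii \cite{sy} excluded eigenvalues for one element of the hull, which splits into two half-line matrices. Eichinger, Luki\'c, and Yuditskii \cite{ely} excluded them for every element of the hull when $T=z^2-\lambda$ and $\lambda>3$, by means of Ruelle operators with matrix weights. As far as we know, the problem has remained open for the other quadratic polynomials with Cantor Julia set, and in higher degrees. Our main result solves it for all $T$, in a quantitative form.

\begin{theorem}\label{main}
Let $T$ be a polynomial of degree at least two with real Julia set $E$. Then there exist $C,\alpha>0$ such that, for every right limit $J'$ of $J(\mu)$, the spectral measure $\nu$ of any vector of the standard basis satisfies
$$\nu(\Delta)\leq C|\Delta|^{\alpha}$$
for all intervals $\Delta$. In particular, $J'$ has no eigenvalues. If $E$ is not an interval, then the spectrum of $J'$ is purely singular continuous.
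\end{theorem}

The H\"older estimate strengthens the theorem of \cite{ely} even for $z^2-\lambda$ with $\lambda>3$. It shows that the spectral measures vanish on sets of Hausdorff dimension less than $\alpha$, a property which yields power lower bounds for the spreading of wave packets (see \cite{last}). Notice that almost periodicity is neither assumed nor proved here.

We deduce Theorem \ref{main} from the following statement about the polynomials $p_n$.

\begin{theorem}\label{poly}
Under the assumptions of Theorem \ref{main}, there exist $C,\alpha,\beta>0$ such that, for all $n\geq1$ and all intervals $\Delta$,
\begin{equation}\label{hold}
\int_\Delta p_n^2\,d\mu\leq C|\Delta|^\alpha .
\end{equation}
Furthermore,
\begin{equation}\label{nevai}
\max_{x\in E}p_n(x)^2\leq Cn^{1-\beta},\qquad
\max_{x\in E}\frac{p_n(x)^2}{p_0(x)^2+\dots+p_n(x)^2}\leq Cn^{-\beta}.
\end{equation}
\end{theorem}

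The convergence of the last quotient to zero gives the uniform Nevai condition (see \cite{bls}). The conclusion about the spectral type survives bounded changes of the measure, without any regularity assumption on the density.

\begin{corollary}\label{weight}
Let $\mu$ be as above, and let $w$ be a Borel function bounded above and below by positive constants. Then the spectral measures of all right limits of $J(w\mu)$ vanish on sets of Hausdorff dimension less than $\alpha$. In particular, these right limits have no eigenvalues.
\end{corollary}

Our method also applies to compositions of different polynomials, as considered in \cite{pvy} and \cite{ag}. Set $I=[-1,1]$. We call a real polynomial $F$ of degree at least two \emph{admissible} if all complex roots of $F^2-1$ lie in $I$. For a sequence of admissible polynomials $T_1,T_2,\dots$, set
$$F_j=T_j\circ\dots\circ T_1,\qquad E=\bigcap_{j\geq1}F_j^{-1}(I).$$
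The generalized Julia set $E$ carries a canonical \emph{balanced measure} $\mu$, defined in Section \ref{over}.

\begin{theorem}\label{gen}
Assume that the degrees of the admissible polynomials $T_j$ are at most $d$, and that all their critical values have absolute value at least $1+\delta$, where $\delta>0$. Then \eqref{nevai} holds, and
$$\int_\Delta p_n^2\,d\mu\leq C\mu(\Delta)^\alpha$$
for all $n$ and all intervals $\Delta$, with $C,\alpha,\beta>0$ depending only on $d$ and $\delta$. In particular, no right limit of $J(\mu)$ has an eigenvalue.
\end{theorem}

Since Theorem \ref{main} requires no expansion, one might expect Theorem \ref{gen} to hold for $\delta=0$. However, a single non-expanding term may create an eigenvalue.

\begin{theorem}\label{ex}
Let $T_1=1-2x^2$ and $T_j=4x^2-3$ for $j\geq2$. Then zero is an eigenvalue of some right limit of the Jacobi matrix of the balanced measure.
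\end{theorem}

The proofs rest on averaging over the fibers of a polynomial, a classical device in this subject (\cite{bm}, \cite{gv}). Along with $\mu$, we consider the measures $|x-t|\,d\mu$, where $|t|\geq1$. It turns out that each orthogonal polynomial of such a measure is an explicit combination of compositions with $T$ of orthogonal polynomials of measures of the same kind. The coefficients are values of the orthogonal polynomials of a discrete measure supported on $t$ and the critical points. Two earlier ideas are related to this formula. In \cite{pvy}, blocks of the Jacobi matrix are recovered from spectral data at the critical points, and in \cite{ely} the Ruelle operators are applied to functions with poles on the critical orbit.

In the second section we collect elementary facts about admissible polynomials. In the third section we prove the formula just described and derive from it a contraction inequality. In the fourth section we prove Theorems \ref{main} and \ref{poly} and Corollary \ref{weight}. The fifth section contains the proofs of Theorems \ref{gen} and \ref{ex}. We do not attempt to find the best exponents $\alpha$ and $\beta$.

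\section{Overview of polynomial preimages of an interval}\label{over}

Let $F$ be an admissible polynomial of degree $D$. If a polynomial $Q$ has only real roots, then $(Q'/Q)'<0$ on the real line outside these roots. Applying this to $Q=F\pm1$, we see that the critical points of $F$ are real and simple, that $F\geq1$ at the local maxima, and that $F\leq-1$ at the local minima. The critical points lie in $(-1,1)$, because $Q'/Q$ does not vanish at any $t$ with $|t|\geq1$ and $Q(t)\ne0$.

Thus $F^{-1}(I)$ is a union of $D$ closed subintervals of $I$ with disjoint interiors, each mapped homeomorphically onto $I$. We call them the \emph{bands} of $F$. Compositions of admissible polynomials are admissible. Since $|F(\pm1)|\geq1$ and the zeros of $F$ lie in $(-1,1)$, we have
\begin{equation}\label{escape}
|F(t)|\geq\Big(\frac{|t|+1}{2}\Big)^2=|t|+\frac{(|t|-1)^2}{4},\qquad t\in\R,\quad |t|\geq1.
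\end{equation}

For a non-atomic probability measure $\sigma$ on $I$, define the probability measure $F^*\sigma$ by
$$\int g\,d(F^*\sigma)=\frac1D\int\sum_{F(x)=y}g(x)\,d\sigma(y).$$
Here and below, roots are counted with multiplicity. If $g$ is a polynomial, then the sum under the integral is a polynomial in $y$ of degree at most $(\deg g)/D$, as its growth at infinity shows.

Let $T_1,T_2,\dots$ be admissible. For $j\geq i$, the measure $F_j^*\sigma$ gives mass $1/\deg F_i$ to every band of $F_i$. Hence the distribution functions of the measures $F_j^*\sigma$ converge uniformly. The limit is a non-atomic measure $\mu$ on $E$, independent of $\sigma$, which we call the balanced measure. If $\mu_j$ is the balanced measure of the sequence $T_{j+1},T_{j+2},\dots$, then $\mu_{j-1}=T_j^*\mu_j$.

A polynomial $T$ with real Julia set $E$ has real coefficients. After a real affine conjugation, we may assume that the convex hull of $E$ is $I$. Then $T^{-1}\{\pm1\}\subset E$, so that $T$ is admissible, and \eqref{escape} gives $T\{\pm1\}\subset\{\pm1\}$. By Brolin's theorem \cite{br}, the equilibrium measure of $E$ satisfies $T^*\mu=\mu$. It is therefore the balanced measure of the constant sequence.

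The next lemma will be used only for the second estimate in \eqref{nevai}.

\begin{lemma}\label{chr}
There is an absolute constant $c_0>0$ such that the orthonormal polynomials of $F^*\sigma$ satisfy $\sum_{n<D}p_n(x)^2\geq c_0D$ for all $x\in F^{-1}(I)$.
\end{lemma}

\begin{proof}
Let $[a,b]$ be a band, and $x_*$ the zero of $F$ in it. Set $P(x)=F(x)/(x-x_*)$. Differentiating the identity
\begin{equation}\label{log}
\sum_{F(x)=y}\frac1{x-z}=\frac{F'(z)}{y-F(z)}
\end{equation}
at $z=x_*$, we obtain
$$\sum_{F(x)=y}P(x)^2=F'(x_*)^2+yF''(x_*).$$
This function is non-negative at $y=\pm1$, so it is at most $2F'(x_*)^2$ on $I$. Thus $\|P\|^2\leq2F'(x_*)^2/D$ in $L^2(F^*\sigma)$. Since $P(x)^2\leq\|P\|^2\sum_{n<D}p_n(x)^2$, it remains to bound $|P(x)/F'(x_*)|$ from below on $[a,b]$.

The function $g=|F'|/\sqrt{1-F^2}$ has integral $\pi$ over $[a,b]$, and $x_*$ divides this integral into equal parts. The residues of $g'/g$ are $1$ at the critical points and $-1/2$ at the ends of bands, and they add up when such points coincide. Read outwards from $[a,b]$ in either direction, they have partial sums in $[-1/2,1/2]$. Summation by parts gives
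$$\Big|\frac{g'(x)}{g(x)}\Big|\leq\frac1{2(x-a)}+\frac1{2(b-x)}.$$
After rescaling $[a,b]$ to $[0,1]$, it follows that
$$\sqrt{x(1-x)}\leq \frac{g(x)}{g(1/2)}\leq \frac1{\sqrt{x(1-x)}}.$$
Therefore $g(1/2)$ lies between two positive absolute constants, $x_*$ stays away from $0$ and $1$, and $|F'(x_*)|=g(x_*)$ is bounded. Finally, $|F(x)|=\sin\big|\int_{x_*}^xg\big|$ is at least a positive absolute constant times $|x-x_*|$.
\end{proof}

\section{Orthogonal polynomials and critical points}

\subsection{A decomposition formula}

Let $F$ be admissible of degree $D$, let $\sigma$ be a non-atomic probability measure on $I$, and set $\rho=F^*\sigma$. For real $t$ with $|t|\geq1$, denote by $\pi^\sigma_{n,t}$ the monic orthogonal polynomial of degree $n$ for the measure $|x-t|\,d\sigma$, and by $h_{n,t}$ the square of its norm. The functions
$$e^\sigma_{n,t}(x)=\sqrt{|x-t|/h_{n,t}}\;\pi^\sigma_{n,t}(x),\qquad n\geq0,$$
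are orthonormal in $L^2(\sigma)$. We define $\pi^\rho_{n,t}$ and $e^\rho_{n,t}$ in the same way, but reserve the notation $h_{n,t}$ for $\sigma$. For fixed $n$ and $t\to\infty$, the function $e^\sigma_{n,t}$ converges uniformly on $I$ to the $n$th orthonormal polynomial of $\sigma$.

Fix $t$ and set $\Omega(x)=(x-t)F'(x)$. The set $Z$ of zeros of $\Omega$ consists of $D$ distinct real points, and $|F(c)|\geq1$ for all $c\in Z$. Set
$$\phi_c(x)=\frac{F(x)-F(c)}{x-c},\qquad c\in Z.$$

\begin{lemma}\label{orth}
For $c,c'\in Z$ and $y\in I$,
$$\sum_{F(x)=y}|x-t|\,\phi_c(x)\phi_{c'}(x)=\delta_{cc'}\,|\Omega'(c)|\,|y-F(c)|.$$
\end{lemma}

\begin{proof}
By continuity we may assume that $|y|<1$. It follows from \eqref{log} that
$$\sum_{F(x)=y}\frac{x-t}{x-z}=D+\frac{\Omega(z)}{y-F(z)}.$$
Taking the divided difference at $z=c,c'$, or the derivative if $c=c'$, we obtain
$$\sum_{F(x)=y}\frac{x-t}{(x-c)(x-c')}=\delta_{cc'}\,\frac{\Omega'(c)}{y-F(c)}.$$
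It remains to multiply by $(y-F(c))(y-F(c'))$ and to observe that $x-t$ does not change sign on $I$.
\end{proof}

For $x$ in the interior of a band, set
$$u_c(x)=\phi_c(x)\sqrt{\frac{|x-t|}{|\Omega'(c)|\,|F(x)-F(c)|}}.$$
By Lemma \ref{orth}, the square matrix $(u_c(x))$, where $x$ runs over a fiber of $F$, is orthogonal. Hence $\sum_{c}u_c(x)^2=1$, and
\begin{equation}\label{u}
u_c(x)^2=\frac{|x-t|\,|F(x)-F(c)|}{(x-c)^2\,|\Omega'(c)|}
=\frac{|x-t|\,(x-c)^{-2}}{\sum_{F(x')=F(x)}|x'-t|\,(x'-c)^{-2}}.
\end{equation}

Write $n=D(m+1)-1-k$, where $0\leq k<D$, so that $m=\lfloor n/D\rfloor$. Consider the measure on $Z$ with the weights
$$\omega_c=\frac1{|\Omega'(c)|\,h_{m,F(c)}}.$$
Let $P_0,\dots,P_{D-1}$ be its orthonormal polynomials, and set $\gamma_c=\sqrt{\omega_c}\,P_k(c)$. Then $\sum_c\gamma_c^2=1$.

\begin{proposition}\label{dec}
In the above notation,
\begin{equation}\label{formula}
e^\rho_{n,t}(x)=\pm\sqrt D\,\sum_{c\in Z}\gamma_c\,u_c(x)\,e^\sigma_{m,F(c)}(F(x)),
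\end{equation}
and the functions $\sqrt D\,u_c\cdot(e^\sigma_{m,F(c)}\circ F)$, $c\in Z$, are orthonormal in $L^2(\rho)$. Furthermore, up to a factor independent of $c$,
\begin{equation}\label{ends}
\gamma_c^2=\begin{cases}
h_{m,F(c)}^{-1}\,|\Omega'(c)|^{-1}&\text{if } n\equiv-1\pmod D,\\[2pt]
h_{m,F(c)}\,|\Omega'(c)|^{-1}&\text{if } n\equiv0\pmod D.
\end{cases}
\end{equation}
For all other $n$,
\begin{equation}\label{zero}
\sum_{F(x)=y}\sqrt{|x-t|}\;e^\rho_{n,t}(x)=0,\qquad y\in I.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{orth}, the polynomials
$$\Phi_{l,c}=\phi_c\cdot(\pi^\sigma_{l,F(c)}\circ F),\qquad l\geq0,\quad c\in Z,$$
are mutually orthogonal with respect to $|x-t|\,d\rho$, and $\|\Phi_{m,c}\|^2=1/(D\omega_c)$. Those with $l<m$ form a basis of the polynomials of degree less than $Dm$. Hence the polynomials
$$Q_k=\sqrt D\,\sum_c\omega_cP_k(c)\,\Phi_{m,c},\qquad 0\leq k<D,$$
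are orthonormal, and are orthogonal to all polynomials of degree less than $Dm$. As $x\to\infty$,
$$Q_k(x)=\sqrt D\,F(x)^{m+1}\sum_c\frac{\omega_cP_k(c)}{x-c}+O(x^{Dm-1}).$$
By the orthogonality of $P_k$, the last sum has exact order $x^{-k-1}$. Thus $\deg Q_k=D(m+1)-1-k$. It follows that $\pm Q_k$ is the orthonormal polynomial of this degree, which proves the first assertion.

If $n\equiv-1$, then $k=0$ and $P_k$ is constant. If $n\equiv0$, then $k=D-1$, and the vector $(\omega_cP_k(c))_c$ annihilates the polynomials of degree less than $D-1$. It is therefore proportional to $(1/\Omega'(c))_c$. This gives \eqref{ends}.

In the remaining cases, $Dm<n<D(m+1)-1$. The sum of $(x-t)\pi^\rho_{n,t}(x)$ over the fiber $F(x)=y$ is then a polynomial in $y$ of degree at most $m$. It is orthogonal in $L^2(\sigma)$ to every polynomial $q$ of degree at most $m$, since $\deg(q\circ F)<n$. So it vanishes, and \eqref{zero} follows.
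\end{proof}

\subsection{A contraction inequality}

Let $B$ be a non-degenerate interval contained in a band of $F$. We are interested in inequalities of the form
\begin{equation}\label{contr}
e^\rho_{n,t}(x)^2\leq\theta D\sum_{c\in Z}\lambda_c\,e^\sigma_{m,F(c)}(F(x))^2,\qquad x\in B,
\end{equation}
where the numbers $\lambda_c\geq0$ have sum one and do not depend on $x\in B$. Integration of \eqref{contr} gives
\begin{equation}\label{int}
\int_B(e^\rho_{n,t})^2\,d\rho\leq\theta\,\max_{c\in Z}\int_{F(B)}(e^\sigma_{m,F(c)})^2\,d\sigma.
\end{equation}
By \eqref{formula} and the Cauchy--Schwarz inequality, \eqref{contr} always holds with $\theta=1$. The next lemma gives two conditions under which one can do better.

\begin{lemma}\label{gain}
For any $D$ and $\eps>0$ there exist $\theta<1$ and $\eta>0$ with the following property. Assume that $|F(B)|\leq\eta$, and that an interior point $x_0$ of $B$ satisfies one of the conditions
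\begin{enumerate}
\item[(i)] $n\not\equiv0,-1\pmod D$ and $|x_0-t|\geq\eps$;
\item[(ii)] $\big||\gamma_c|-|u_c(x_0)|\big|\geq\eps$ for some $c\in Z$.
\end{enumerate}
Then \eqref{contr} holds for suitable $\lambda_c$.
\end{lemma}

\begin{proof}
Let $B_0$ be the band containing $B$. By the first equality in \eqref{u}, the function $u_c^2$ coincides on $B_0$ with a polynomial of degree $D-1$. After rescaling $B_0$ to $I$, the polynomials $F$ and $u_c^2$ belong to compact families depending only on $D$, since they are bounded by one. Moreover, $F$ takes the values $1$ and $-1$ at the ends of $B_0$, so no limit of such polynomials is constant on an interval. Hence $|B|/|B_0|$, and with it the oscillation of each $|u_c|$ on $B$, tends to zero uniformly as $\eta\to0$. By continuity, it suffices to prove \eqref{contr} at interior points of $B$.

Assume (i), and choose $\eta$ so that $|B|\leq\eps/2$. Let $x\in B$, and let $x'$ run over the fiber of $F$ through $x$. By \eqref{zero}, the vector $(e^\rho_{n,t}(x'))$ is orthogonal to $(\sqrt{|x'-t|})$. Therefore,
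$$e^\rho_{n,t}(x)^2\leq\Big(1-\frac{|x-t|}{\sum_{x'}|x'-t|}\Big)\sum_{x'}e^\rho_{n,t}(x')^2.$$
The fraction is at least $\eps/(D(\eps+4))$. Since the matrix $(u_c(x'))$ is orthogonal, the last sum equals $D\sum_c\gamma_c^2\,e^\sigma_{m,F(c)}(F(x))^2$. Thus we may take $\lambda_c=\gamma_c^2$.

Assume (ii). The vectors $(|\gamma_c|)$ and $(|u_c(x_0)|)$ have length one, so their scalar product is at most $1-\eps^2/2$. Set $v_c=\sup_B|u_c|$ and $s=\sum_c|\gamma_c|v_c$. For small $\eta$ we have $s\leq1-\eps^2/4$. By \eqref{formula} and the Cauchy--Schwarz inequality, \eqref{contr} holds with $\theta=(1-\eps^2/4)^2$ and $\lambda_c=|\gamma_c|v_c/s$.
\end{proof}

To deal with critical points in the Julia set, we need a property of discrete orthogonal polynomials.

\begin{lemma}\label{disc}
Let $Z\subset\R$ be finite, let $t,c_0\in Z$ be distinct, and let $a>0$. There is $\kappa<1$, depending only on these data, such that for any positive weights $\omega_c$, $c\in Z$, with $\omega_{c_0}=a\omega_t$, all the orthonormal polynomials satisfy $\omega_tP_k(t)^2\leq\kappa$.
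\end{lemma}

\begin{proof}
Since $\sum_c\omega_cP_k(c)^2=1$, it suffices to show that
\begin{equation}\label{rest}
\omega_tP_k(t)^2\leq C\sum_{c\neq t}\omega_cP_k(c)^2,
\end{equation}
where $C$ depends only on $Z$ and $a$. Let $H$ be the set of $c\neq t$ with $\omega_c\geq a\omega_t$. It contains $c_0$. If $H$ has more than $k$ points, then \eqref{rest} follows from Lagrange interpolation on $H$. Otherwise, the polynomial $q(x)=\prod_{c\in H\setminus\{c_0\}}(x-c)$ has degree less than $k$, so that
$$\omega_tP_k(t)q(t)=-\sum_{c\neq t}\omega_cP_k(c)q(c).$$
Here $q(t)\neq0$, and $\omega_c\leq a\omega_t$ in every non-zero term on the right. Hence \eqref{rest} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Iterations of a single polynomial}

Throughout this section, $T$ is normalized as in Section \ref{over}, and $e_{n,t}=e^\mu_{n,t}$. Let $\mathcal P$ be the union of the forward orbits of the critical values of $T$. By \eqref{escape} and the inclusion $T\{\pm1\}\subset\{\pm1\}$, we can choose $\delta>0$ such that the set
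$$S=\{t\in\R:|t|\geq1+\delta\}\cup(\mathcal P\cap\{\pm1\})$$
contains $\mathcal P$ and satisfies $T(S)\subset S$. We apply the results of the previous section to $F=T^{\circ4}$ and $\rho=\sigma=\mu$. If $t\in S$, then $F(c)\in S$ for all $c\in Z$.

\subsection{Proof of Theorem \ref{poly}}

\begin{proposition}\label{auto}
There exist $\theta<1$ and $\eta>0$, depending only on $T$, such that \eqref{contr} holds for all $n\geq0$, all $t\in S$, and all intervals $B$ in a band of $F$ with $|F(B)|\leq\eta$.
\end{proposition}

\begin{proof}
Let $x_0$ be an interior point of a band. We check that one of the conditions of Lemma \ref{gain} holds, with $\eps$ depending only on $T$.

Suppose first that $t\in\mathcal P\cap\{\pm1\}$. By \eqref{escape}, the point $t$ lies in the orbit of a critical value $v\in\{\pm1\}$ of $T$. This orbit equals $\{v,T(v)\}$, and so it consists of critical values of $F$. Thus $F(t)=F(c_0)$ for some critical point $c_0$ of $F$. The ratio
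$$\omega_{c_0}/\omega_t=|\Omega'(t)/\Omega'(c_0)|$$
does not depend on $n$, and Lemma \ref{disc} gives $\gamma_t^2\leq\kappa<1$. On the other hand,
$$u_t(x_0)^2=|\phi_t(x_0)/F'(t)|\to1\qquad\text{as } x_0\to t.$$
Hence there is $\eps_0\in(0,\delta)$ such that condition (ii) holds, with a fixed $\eps$, whenever $t\in S$ and $|x_0-t|<\eps_0$.

Assume now that $|x_0-t|\geq\eps_0$. In view of condition (i), we may also assume that $n\equiv0$ or $-1\pmod D$. Write $F=R\circ R$, where $R=T^{\circ2}$. Since $\deg R\geq4$, the polynomial $R$ has critical values of both signs. One of them, say $s$, satisfies $|F(x_0)-s|\geq1$. The corresponding critical point of $R$ lies in $(-1,1)$, and therefore has at least four distinct preimages under $R$. These are critical points of $F$ with value $s$. At least two of them, $c$ and $c'$, lie on the same side of $x_0$.

Let $c'$ be the farther one, and let $g$ be the least distance between critical points of $F$. Then
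\begin{equation}\label{dist}
|x_0-c'|\geq(1+g/2)\,|x_0-c|.
\end{equation}
By \eqref{u},
$$u_c(x_0)^2=\frac{|x_0-t|}{|c-t|}\cdot\frac{|F(x_0)-s|}{(x_0-c)^2\,|F''(c)|}\geq\frac{\eps_0}{\eps_0+2}\cdot\frac1{4\max_I|F''|},$$
and the same bound holds for $c'$. Finally, since $F(c)=F(c')$, formulas \eqref{u} and \eqref{ends} show that, for some $\tau>0$,
$$\frac{|\gamma_c|}{|u_c(x_0)|}=\tau|x_0-c|,\qquad\frac{|\gamma_{c'}|}{|u_{c'}(x_0)|}=\tau|x_0-c'|.$$
By \eqref{dist}, at least one of these ratios differs from one by a positive amount depending only on $g$. Thus condition (ii) holds at $c$ or at $c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
We may assume that $\eta\leq1$. Set $\Lambda=\max_I|F'|>1$. Let $\Delta$ be an interval with $0<|\Delta|\leq\eta$, and let $j$ be the largest integer with $\Lambda^j|\Delta|\leq\eta$. The bands of $F^{\circ j}$ have length at least $2\Lambda^{-j}$, so $\Delta$ meets at most two of them. Let $B$ be the intersection of $\Delta$ with such a band. For $i<j$, the interval $F^{\circ i}(B)$ lies in a band of $F$, and its image has length at most $\eta$. Applying \eqref{int} $j$ times, we obtain
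$$\int_\Delta e_{n,t}^2\,d\mu\leq2\theta^j\leq C|\Delta|^\alpha,\qquad \alpha=\frac{\log(1/\theta)}{\log\Lambda},$$
for all $n$ and all $t\in S$. For $|\Delta|>\eta$ the bound is trivial. Letting $t\to\infty$ gives \eqref{hold}.

Next, set $N_n=\sup\{e_{n,t}(x)^2:x\in E,\ t\in S\}$. The number $N_0$ is finite, since the mean of $\mu$ lies in $(-1,1)$. Proposition \ref{auto}, applied to a short interval containing $x$, gives $N_n\leq\theta DN_{\lfloor n/D\rfloor}$. Hence $N_n\leq Cn^{1-\beta}$ for $n\geq1$, where $\beta=\log(1/\theta)/\log D$. This proves the first estimate in \eqref{nevai}. Lemma \ref{chr}, applied to the iterates of $T$, shows that $\sum_{k\leq n}p_k^2$ is bounded below on $E$ by a positive multiple of $n$. The second estimate follows.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{weight}}

\begin{proof}[Proof of Theorem \ref{main}]
The spectral measure of $J$ for the $n$th basis vector is $p_n^2\,d\mu$. Each of its moments is a polynomial in finitely many coefficients of $J$ near the index $n$. Therefore, if $J'$ is the right limit along $n_i$, then the measures $p_{n_i+k}^2\,d\mu$ converge weakly to the spectral measure of $J'$ for the $k$th basis vector. Estimate \eqref{hold} passes to the limit for open intervals, and hence for all intervals. In particular, the spectral projection of any point annihilates every basis vector, so that $J'$ has no eigenvalues.

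All these measures are supported on $E$. It remains to recall why $E$ has zero length if $E\neq I$. Since the zeros of $T$ lie in $(-1,1)$, we have $|T'(\pm1)|>1$. Hence, for all but countably many $x\in E$, the orbit of $x$ visits a fixed compact subset of $(-1,1)$ infinitely often. Choose a compact interval $I'\subset(-1,1)$ whose interior contains this subset and an interval disjoint from $E$. The inverse branches of the iterates of $T$ are univalent in $\C\setminus\{t\in\R:|t|\geq1\}$. By the Koebe theorems, the pullbacks of $I'$ to $x$ at the times of these visits have bounded distortion, and they shrink to $x$ because $x$ is in the Julia set. A definite proportion of each of them is disjoint from $E$. Thus $x$ is not a density point of $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weight}]
Let $A$ be the matrix of the identity map $L^2(\mu)\to L^2(w\mu)$ in the bases of orthonormal polynomials. Both $A$ and $A^{-1}$ are bounded and upper triangular, and $AJ(\mu)=J(w\mu)A$.

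Let $J''$ be the right limit of $J(w\mu)$ along $n_i$. Passing to a subsequence, we may assume that the shifts by $n_i$ of $J(\mu)$, $A$, and $A^{-1}$ also converge entrywise. Every entry of the products $AA^{-1}$, $A^{-1}A$, $AJ(\mu)$, and $J(w\mu)A$ is a finite sum whose length is bounded independently of the shift. In the limit we obtain $A'J'=J''A'$, where $A'$ is bounded and invertible and $J'$ is a right limit of $J(\mu)$. Similar self-adjoint operators are unitarily equivalent, so the corollary follows from Theorem \ref{main}.
\end{proof}

\section{Compositions of different polynomials}

\subsection{Proof of Theorem \ref{gen}}

Set $S=\{t\in\R:|t|\geq1+\delta\}$ and $\Gamma=(2+\delta)/\delta$. Then
\begin{equation}\label{comp}
|x-t|\leq\Gamma\,|x'-t|,\qquad x,x'\in I,\quad t\in S.
\end{equation}
By \eqref{escape}, every composition of the polynomials $T_j$ maps $S$ into itself and has all its critical values in $S$.

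Observe first that the bands of a composition of $L$ polynomials $T_j$ have length at most $Cq^L$, where $C$ and $q<1$ depend only on $\delta$. Indeed, choose $\delta'\in(0,\delta)$ with $(1+\delta'/2)^2=1+\delta$. By \eqref{escape}, the inverse branches of $T_j$ map the simply connected domain $\C\setminus S$ into the smaller domain $\C\setminus\{t\in\R:|t|\geq1+\delta'\}$. They also map $I$ into $I$. By the Schwarz lemma, they uniformly contract the hyperbolic metric of $\C\setminus S$ on $I$.

\begin{proposition}\label{nonauto}
There exist $L$, $\theta<1$, and $\eta>0$, depending only on $d$ and $\delta$, with the following property. If $F$ is a composition of $L$ of the polynomials $T_j$, then \eqref{contr} holds for all $\sigma$, all $n\geq0$, all $t\in S$, and all intervals $B$ in a band of $F$ with $|F(B)|\leq\eta$.
\end{proposition}

\begin{proof}
We may assume that $F=F_L$. Let $x_0$ be an interior point of a band. Since $|x_0-t|\geq\delta$, condition (i) of Lemma \ref{gain} allows us to assume that $n\equiv0$ or $-1\pmod D$.

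The band of $F_{L-1}$ containing $x_0$ also contains a point $x_1$ adjacent to $x_0$ in the fiber of $F$ through $x_0$. Let $c$ be the critical point of $F$ between $x_0$ and $x_1$. By \eqref{log}, the sum of $1/(x-c)$ over this fiber vanishes. Hence $|x_1-c|\geq|x_0-c|/D$, and the same bound holds for every point of the fiber. The second equality in \eqref{u} and \eqref{comp} now give
\begin{equation}\label{low}
u_c(x_0)^2\geq\frac1{\Gamma D^3},\qquad u_t(x_0)^2\geq\frac1{\Gamma D}.
\end{equation}

Let $h_m$ be the square of the norm of the $m$th monic orthogonal polynomial of $\sigma$. Since monic orthogonal polynomials minimize the norm, \eqref{comp} implies that
$$\Gamma^{-1}\leq\frac{h_{m,s}}{|F(x_0)-s|\,h_m}\leq\Gamma,\qquad s\in S.$$
Set $\xi_z=|\gamma_z|/|u_z(x_0)|$ for $z\in Z$. By \eqref{u} and \eqref{ends},
\begin{align}
\xi_c/\xi_t&\leq\Gamma\,|x_0-c|/|x_0-t|&&\text{if } n\equiv0,\label{r1}\\
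\xi_t/\xi_c&\leq\Gamma\,|\phi_c(x_0)|/|\phi_t(x_0)|&&\text{if } n\equiv-1.\label{r2}
\end{align}
The right side of \eqref{r1} is $O(q^L)$, because $x_0$ and $c$ lie in one band of $F_{L-1}$.

To estimate the right side of \eqref{r2}, write the divided differences $\phi_c(x_0)$ and $\phi_t(x_0)$ as products of divided differences of $T_1,\dots,T_L$. If $T_i(x)\in I$, then the polynomial $z\mapsto(T_i(z)-T_i(x))/(z-x)$ has all its roots in $I$. Since $F_{i-1}(c)\in I$ for $i\leq L$, where $F_0$ is the identity, we obtain
$$\frac{|\phi_c(x_0)|}{|\phi_t(x_0)|}\leq\prod_{i=1}^L\Big(\frac{2}{|F_{i-1}(t)|-1}\Big)^{\deg T_i-1}.$$
By \eqref{escape}, $|F_i(t)|\to\infty$ uniformly for $t\in S$. So the product tends to zero at a rate depending only on $d$ and $\delta$.

Fix $L$ so large that the right sides of \eqref{r1} and \eqref{r2} are at most $1/2$. Then one of the numbers $\xi_c$, $\xi_t$ differs from one by at least $1/3$. In view of \eqref{low} and the bound $D\leq d^L$, condition (ii) of Lemma \ref{gain} holds with $\eps$ depending only on $d$ and $\delta$.
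\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Group the polynomials $T_j$ into consecutive blocks of length $L$. Choose $j_0$ so that the bands of any composition of at least $j_0$ of them have length at most $\eta$. If $B$ is a band of $F_j$, where $j\geq j_0$, then repeated application of \eqref{int} gives
$$\int_B(e^\mu_{n,t})^2\,d\mu\leq\theta^{\lfloor(j-j_0)/L\rfloor},\qquad t\in S.$$
An interval $\Delta$ with $\mu(\Delta)<d^{-j}$ contains no band of $F_j$, and therefore meets at most two of them. Letting $t\to\infty$, we obtain the required bound for $\int_\Delta p_n^2\,d\mu$. Since $\mu$ has no atoms, the absence of eigenvalues follows as in the proof of Theorem \ref{main}.

Finally, let $n\geq1$, and let $r$ be the least integer with $\deg F_{rL}>n$. By \eqref{comp}, we have $(e^\sigma_{0,s})^2\leq\Gamma$ on $I$ for all $\sigma$ and all $s\in S$. Applying \eqref{contr} $r$ times, we find that
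$$\max_Ep_n^2\leq\Gamma\theta^r\deg F_{rL}\leq\Gamma d^L\theta^rn.$$
Since $d^{rL}>n$, this is the first estimate in \eqref{nevai}. The second follows from Lemma \ref{chr}.
\end{proof}

\subsection{Proof of Theorem \ref{ex}}

Let $T=4x^2-3$, and let $\mu$ be the equilibrium measure of its Julia set. Notice that $\mu$ is symmetric about the origin. The balanced measure of our sequence is $\rho=T_1^*\mu$. If $y=T_1(x)$, then $x^2=(1-y)/2$. Hence the orthonormal polynomial $p^\rho_{2m+1}$ of $\rho$ is proportional to $x\,\pi^\mu_{m,1}(1-2x^2)$, and the image of the measure $(p^\rho_{2m+1})^2\,d\rho$ under $T_1$ is $(e^\mu_{m,1})^2\,d\mu$.

We will show that, for every $\eps>0$,
\begin{equation}\label{atom}
\liminf_{j\to\infty}\int_{[1-\eps,1]}(e^\mu_{2^j-1,1})^2\,d\mu\geq\frac12.
\end{equation}
Since $T_1^{-1}(1)=\{0\}$, this implies that every weak limit of the measures $(p^\rho_{2^{j+1}-1})^2\,d\rho$ has an atom at zero. Any right limit along a subsequence of $2^{j+1}-1$ then has the eigenvalue zero.

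Apply Proposition \ref{dec} with $F=T^{\circ j}$, $\sigma=\mu$, $t=1$, and $n=2^j-1$. Then $m=k=0$ and $h_{0,s}=|s|$. Therefore,
$$\gamma_1^2=\omega_1\Big/\sum_{c\in Z}\omega_c,\qquad\omega_1=1/F'(1)=8^{-j}.$$
The critical points of $F$ are the zeros of $T^{\circ i}$, where $0\leq i<j$. We have $T(0)=-3$, and $|T'|\geq24$ on the orbit of $-3$. So each zero $c$ of $T^{\circ i}$ satisfies
$$|F(c)|\geq3,\qquad|F''(c)|\geq8\cdot24^{j-i-1}\,(T^{\circ i})'(c)^2.$$
Thus
\begin{equation}\label{sum}
\sum_{c\neq1}\omega_c\leq\sum_{i=0}^{j-1}\frac{s_i}{24^{j-i}},\qquad\text{where}\quad s_i=\sum_{T^{\circ i}(c)=0}\frac1{(1-c)\,(T^{\circ i})'(c)^2}.
\end{equation}

For $|y|<1$, a direct calculation gives
$$\sum_{T(x)=y}\frac1{T'(x)^2}=\frac1{8(y+3)}\leq\frac1{16}$$
and
$$\sum_{T(x)=y}\frac1{(1-x)\,T'(x)^2}=\frac1{8(1-y)}+\frac1{8(y+3)}.$$
It follows that $s_i\leq s_{i-1}/8+16^{-i}$. Since $s_0=1$, we obtain $s_i\leq2\cdot8^{-i}$. Substituting this into \eqref{sum}, we see that $\sum_{c\neq1}\omega_c\leq8^{-j}$, and hence $\gamma_1^2\geq1/2$.

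By Proposition \ref{dec}, the function $g_j=2^{j/2}\,u_1\cdot(e^\mu_{0,1}\circ F)$ has norm one in $L^2(\mu)$, and its scalar product with $e^\mu_{2^j-1,1}$ is $\pm\gamma_1$. On the other hand, on the support of $\mu$,
$$g_j(x)^2=\frac{2^j\,(1-F(x))^2}{8^j\,(1-x)}\leq\frac{4^{1-j}}{1-x}.$$
Thus $g_j$ tends to zero uniformly on the part of this support outside $[1-\eps,1]$, and \eqref{atom} follows from the Cauchy--Schwarz inequality. \qed

\begin{thebibliography}{99}

\bibitem{ag} G. Alpan, A. Goncharov, \emph{Orthogonal polynomials on generalized Julia sets}, Complex Anal. Oper. Theory 11 (2017), 1845--1864.

\bibitem{bgh} M. F. Barnsley, J. S. Geronimo, A. N. Harrington, \emph{Almost periodic Jacobi matrices associated with Julia sets for polynomials}, Comm. Math. Phys. 99 (1985), 303--317.

\bibitem{bbm} J. Bellissard, D. Bessis, P. Moussa, \emph{Chaotic states of almost periodic Schr\"odinger operators}, Phys. Rev. Lett. 49 (1982), 701--704.

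\bibitem{bm} D. Bessis, P. Moussa, \emph{Orthogonality properties of iterated polynomial mappings}, Comm. Math. Phys. 88 (1983), 503--529.

\bibitem{bls} J. Breuer, Y. Last, B. Simon, \emph{The Nevai condition}, Constr. Approx. 32 (2010), 221--254.

\bibitem{br} H. Brolin, \emph{Invariant sets under iteration of rational functions}, Ark. Mat. 6 (1965), 103--144.

\bibitem{dkl} D. Damanik, R. Killip, D. Lenz, \emph{Uniform spectral properties of one-dimensional quasicrystals, III. $\alpha$-continuity}, Comm. Math. Phys. 212 (2000), 191--204.

\bibitem{ely} B. Eichinger, M. Luki\'c, P. Yuditskii, \emph{On point spectrum of Jacobi matrices generated by iterations of quadratic polynomials}, arXiv:2405.19470.

\bibitem{gv} J. S. Geronimo, W. Van Assche, \emph{Orthogonal polynomials on several intervals via a polynomial mapping}, Trans. Amer. Math. Soc. 308 (1988), 559--581.

\bibitem{ji} S. Jitomirskaya, \emph{On point spectrum of critical almost Mathieu operators}, Adv. Math. 392 (2021), 107997.

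\bibitem{last} Y. Last, \emph{Quantum dynamics and decompositions of singular continuous spectra}, J. Funct. Anal. 142 (1996), 406--445.

\bibitem{pvy} F. Peherstorfer, A. Volberg, P. Yuditskii, \emph{Limit periodic Jacobi matrices with a prescribed $p$-adic hull and a singular continuous spectrum}, Math. Res. Lett. 13 (2006), 215--230.

\bibitem{sy} M. Sodin, P. Yuditskii, \emph{The limit-periodic finite-difference operator on $l^2(\Z)$ associated with iterations of quadratic polynomials}, J. Statist. Phys. 60 (1990), 863--873.

\end{thebibliography}
\end{document}
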